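\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1:}\ }
\newcommand{\fin}{$\blacksquare$\medskip}

\begin{document}
\title[The Largest of Many Normal Means]{Minimax Estimation of the Largest of Many Normal Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumenthal and Cohen (1968) solved the minimax problem for the larger of two normal means under squared error loss. This paper solves the problem for $k$ independent means asymptotically, with an additive error that vanishes as $k\to\infty$. The minimax risk is given by an explicit formula whose leading terms are $\frac12\log k-(\frac12\log k\,\log\log k)^{1/2}$. It is attained by subtracting from the largest observation a bias adjustment that is a logistic function of a gap between order statistics. Every constant adjustment loses the second term. For general covariance matrices, the paper gives nonasymptotic bounds that identify the leading constant under heteroskedasticity, weak dependence, and common factors.

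\smallskip
\noindent\textsc{Key words.} Largest Normal Mean; Minimax Risk; Nonregular Parameters; Intersection Bounds; Bias Adjustment.

\noindent\textsc{AMS Classification.} 62C20, 62F10.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks how accurately one can estimate
\begin{equation}\label{target}
\theta^*=\max\{\theta_1,\dots,\theta_k\}
\end{equation}
from an observation $X\sim N(\theta,\Sigma)$, where $\Sigma$ is known and $\theta\in\R^k$ is unrestricted. The question arises whenever the object of interest is the best of several quantities, each of which has an approximately normal estimator. Two cases are typical.

\head{Example 1 (The Effect of the Best Treatment)} A balanced experiment compares $k$ treatments with one control. After scaling, the estimated effects have covariance matrix $I_k+\mathbf 1\mathbf 1^\top$. The parameter \eqref{target} is the gain from adopting the best treatment. \fin

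\head{Example 2 (Intersection Bounds)} A partially identified parameter is known to exceed each of $k$ estimable quantities, as in Manski and Pepper (2000) and Chernozhukov, Lee, and Rosen (2013). The implied lower bound is \eqref{target}. The $k$ estimators are usually heteroskedastic and correlated. \fin

The largest observation overestimates $\theta^*$. Its bias is negligible when one mean stands out, and is about $\sqrt{2\log k}$ standard deviations when $k$ independent observations have the same mean and variance. No estimator removes the bias at every $\theta$ (Hirano and Porter (2012)). One therefore has to decide how much to subtract, and whether the data can guide that decision.

Blumenthal and Cohen (1968a,b) studied two independent observations with unit variance. They showed that the larger observation is minimax, with maximal risk one. The problem with $k$ populations was taken up by Dudewicz (1969) and Blumenthal (1976), who analyzed particular estimators and sampling schemes. In a local asymptotic framework, Song (2014) proposed plug-in estimators with the best constant bias adjustment, and Fang (2016) optimized over a larger class of plug-in estimators. To the author's knowledge, the minimax risk over all estimators has not been determined for any $k\geq3$, nor beyond its leading term as $k$ grows.

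That leading term is $\frac12\log k$ when $\Sigma=I_k$. It follows from the known threshold for detecting one nonzero mean (Burnashev and Begmatov (1990), Ingster and Suslina (2003)), and is not claimed as new. The closest nonparametric result is the first-order constant of Lepski (1993) for the maximum of a signal. Such results leave the risk undetermined by an unbounded amount, and do not separate constant adjustments from data-dependent ones.

This paper determines the minimax risk for $\Sigma=I_k$ up to an additive $o(1)$ and constructs an estimator that attains it. The estimator subtracts somewhat more than half of the worst-case bias when the top observations are crowded together, and almost nothing when the largest one is isolated. Its advantage over the best constant adjustment tends to infinity. The result extends to Example 1 and to local asymptotic minimax estimation. For Example 2, the paper shows that the root minimax risk is half of a Bonferroni threshold, up to an explicit remainder.

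Section 2 sets up the problem, Section 3 states the results, and Section 4 concludes. The proofs are in the Appendix.

\section{The Largest Entry of a Normal Mean}

Let $k\ge2$ and write $X=\theta+Z$ with $Z\sim N(0,\Sigma)$. The minimax risk is
\[
R(\Sigma)\equiv\inf_\delta\sup_{\theta\in\R^k}\E_\theta\big[(\delta(X)-\theta^*)^2\big],
\]
where $\delta$ ranges over all measurable functions. Randomization does not lower the risk, because the loss is convex. The order statistics are $X_{(1)}\ge\dots\ge X_{(k)}$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $Q\equiv1-\Phi$. The vector of ones is $\mathbf 1$.

The lower bounds compare $\theta=0$ with a mixture, following Le Cam's method. See Lepski, Nemirovski, and Spokoiny (1999) and Cai and Low (2011) for its use with nonsmooth functionals. We need the following form, which keeps the constant.

\head{Lemma 1} \emph{Let $\Delta>0$. Consider a finitely supported prior on $\{\theta:\theta^*\ge\Delta\}$ under which $X$ has density $\Lambda$ with respect to $N(0,\Sigma)$. Then}
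\[
R(\Sigma)\ge\frac{\Delta^2}{4}\Big(1-\frac D2\Big),\qquad
D\equiv\E_0\Big[\frac{(\Lambda-1)^2}{1+\Lambda}\Big].
\]
\emph{The same bound holds for the Bayes risk under the equal mixture of this prior and the point mass at zero.}

\section{Minimax Risks and Minimax Estimators}

\subsection{General Covariance Matrices}

Write $\Sigma=\Sigma_0+\Sigma_1$, where both matrices are positive semidefinite, $\Sigma_0$ has positive diagonal entries $\sigma_1^2,\dots,\sigma_k^2$, and $\Sigma_1$ has rank $d\ge0$. The matrix $\Sigma_1$ represents common factors and may be zero. Let $\sigma^2\equiv\max_i\Sigma_{ii}$, let $\lambda$ be the largest eigenvalue of the correlation matrix of $\Sigma_0$, and let $t\ge0$ solve
\[
\sum_{i=1}^kQ(t/\sigma_i)=1.
\]

\head{Theorem 1} \emph{For every such decomposition,}
\[
\frac t2-\frac{3\sigma}2\sqrt{\log\{\lambda(e+t/\sigma)\}}\ \le\ \sqrt{R(\Sigma)}\ \le\ \frac t2+\frac{\sigma(3+\sqrt d)}2 .
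\]
\emph{The upper bound is met by $X_{(1)}-(t+\sigma+\sigma\sqrt d)/2$.}
\medskip

Thus $R(\Sigma)\sim t^2/4$ whenever $1+d+\log\lambda=o(t^2/\sigma^2)$. No condition on the ratios of the variances is needed.

\subsection{The Minimax Risk up to a Vanishing Error}

Now let $\Sigma=I_k$. Define
\[
L\equiv2\log(2k),\qquad b\equiv\sqrt L,\qquad u\equiv\sqrt{\log\frac{L}{32\pi}},
\]
where $k$ is large enough that $L>32\pi$. The number $u$ is chosen so that $\phi(u)=4/b$. Let
\begin{equation}\label{r}
\Delta\equiv\sqrt{L+u^2}-u,\qquad r\equiv\frac\Delta2\sqrt{1-\frac{Q(u)}2}.
\end{equation}
We have $\Delta^2=L-2ub+2u^2+o(1)$ and $ubQ(u)\to4$. Hence
\begin{equation}\label{expand}
r^2=\frac L4-\frac{u\sqrt L}2-\frac{LQ(u)}8+\frac{u^2}2+1+o(1).
\end{equation}

\head{Theorem 2} \emph{As $k\to\infty$, $R(I_k)\ge r^2-o(1)$.}
\medskip

The prior behind Theorem 2 puts half of its mass at zero and spreads the rest evenly over the vectors with one entry equal to $\Delta$ and the others zero.

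To construct an estimator, let $j\equiv\lceil(\log L)^2\rceil$ and $A\equiv jL/2$, and define
\[
q(g)\equiv\frac{1}{1+e^{bg}/A},\qquad c\equiv\Delta+u-r+\frac1{2b}.
\]
The proposed estimator is
\begin{equation}\label{est}
\delta_k(X)\equiv X_{(1)}-c\,q\big(X_{(1)}-X_{(j+1)}\big).
\end{equation}
It is continuous and translation equivariant: $\delta_k(x+a\mathbf 1)=\delta_k(x)+a$.

\head{Theorem 3} \emph{As $k\to\infty$,}
\[
\sup_{\theta\in\R^k}\E_\theta\big[(\delta_k(X)-\theta^*)^2\big]\le r^2+o(1).
\]
\emph{Consequently $R(I_k)=r^2+o(1)$, with $r^2$ as in \eqref{expand}.}
\medskip

It is useful to compare \eqref{est} with a constant adjustment. The bias of $X_{(1)}$ has infimum zero and maximum $\E Z_{(1)}$, and its variance is at most one. Hence the best maximal risk of $X_{(1)}-a$ over $a\in\R$ lies between $(\E Z_{(1)})^2/4$ and $(\E Z_{(1)})^2/4+1$. The classical expansion $(\E Z_{(1)})^2=2\log k+O(\log\log k)$ then gives
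\begin{equation}\label{gain}
\inf_{a\in\R}\sup_\theta\E_\theta\big[(X_{(1)}-a-\theta^*)^2\big]-R(I_k)\ \sim\ \sqrt{\tfrac12\log k\,\log\log k}.
\end{equation}
The first term in \eqref{gain} is the value that Song (2014, Theorem 1) states as a lower bound for this functional at a $k$-fold tie. For large $k$, it is therefore not a lower bound over all estimators.

A common control adds exactly its own variance to the formula.

\head{Corollary 1} \emph{Let $\Sigma=I_k+\omega^2\mathbf 1\mathbf 1^\top$. Then $R(\Sigma)$ and the maximal risk of $\delta_k$ both equal $r^2+\omega^2+o(1)$, uniformly in $\omega\geq0$.}

\subsection{Local Asymptotic Minimax Estimation}

The normal model is also the limit of regular problems at a point where the $k$ coordinates are tied. Fix $k$ and let $\Sigma$ be as in Corollary 1.

\head{Assumption 1} The experiments $\{P_{n,h}:h\in\R^k\}$ converge weakly to $\{N(h,\Sigma):h\in\R^k\}$. The parameter under $P_{n,h}$ is $\mu_n(h)=\mu_0\mathbf 1+h/\sqrt n$. There is an estimator $\hat\mu_n$ such that $\sqrt n(\hat\mu_n-\mu_n(h))$ converges in distribution to $N(0,\Sigma)$ under each $P_{n,h}$.

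\head{Corollary 2} \emph{There is a sequence $\epsilon_k\to0$ with the following property. Under Assumption 1, every sequence of estimators $T_n$ satisfies}
\[
\sup_{I\subset\R^k\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in I}\E_{n,h}\big[n(T_n-\max\mu_n(h))^2\big]\ge r^2+\omega^2-\epsilon_k .
\]
\emph{For $T_n=\delta_k(\sqrt n\hat\mu_n)/\sqrt n$, every $h$, and every $M>0$,}
\[
\limsup_{n\to\infty}\E_{n,h}\big[\min\{n(T_n-\max\mu_n(h))^2,M\}\big]\le r^2+\omega^2+\epsilon_k .
\]

\section{Conclusion}

The minimax risk for the largest of $k$ independent normal means is given by \eqref{expand}, and a bias adjustment driven by one gap between order statistics attains it. Under broad forms of heteroskedasticity and dependence, the root minimax risk is asymptotically half of the Bonferroni threshold.

The additive formula is an asymptotic statement. It requires $\log(2k)>16\pi$ even to be defined, so it should not be read as a numerical approximation for moderate $k$. Theorem 1 holds for every $k$, but the exact minimax risk for a fixed $k\ge3$ is not obtained here.

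\section{Appendix: Mathematical Proofs}

\head{Proof of Lemma 1} The Bayes risk of $\delta$ under the equal mixture is at least
\[
\tfrac12\E_0\big[\delta^2+\Lambda(\Delta-\delta)_+^2\big]\ge\frac{\Delta^2}2\E_0\Big[\frac\Lambda{1+\Lambda}\Big],
\]
by pointwise minimization. Now use $\E_0\Lambda=1$ and
\[
\frac{4\Lambda}{1+\Lambda}=1+\Lambda-\frac{(\Lambda-1)^2}{1+\Lambda}.\qquad\blacksquare
\]

The next lemma is a known consequence of the Hermite expansion that underlies Gebelein's inequality. We include the short proof.

\head{Lemma A1} \emph{Let $\xi$ be a centered normal vector whose covariance is a correlation matrix $C$ with largest eigenvalue $\lambda$. For square integrable $f_i(\xi_i)$, $\Var\sum_if_i(\xi_i)\le\lambda\sum_i\Var f_i(\xi_i)$.}

\head{Proof} Let $a_n$ be the vector of the $n$-th orthonormal Hermite coefficients of $f_1,\dots,f_k$. The left side is $\sum_{n\ge1}a_n^\top C^{\circ n}a_n$, where $\circ$ denotes the entrywise product. By the Schur product theorem, $\lambda I_k-C^{\circ n}=(\lambda I_k-C)\circ C^{\circ(n-1)}$ is positive semidefinite. \fin

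\head{Proof of Theorem 1} By scaling, take $\sigma=1$. Write $Z=Z^0+Z^1$ with independent normal summands having covariances $\Sigma_0$ and $\Sigma_1$. The mean excess of a standard normal variable over a nonnegative level is at most one. Hence
\[
\E\max_iZ_i^0\le t+\sum_i\E(Z^0_i-t)_+\le t+1 .
\]
Each $Z^1_i$ is the inner product of a vector of norm at most one with the same $N(0,I_d)$ vector, so $\E\max_iZ_i^1\le\sqrt d$. Therefore $0\le\E_\theta X_{(1)}-\theta^*\le t+1+\sqrt d$. The Gaussian Poincar\'e inequality gives $\Var X_{(1)}\le1$, and the upper bound follows.

For the lower bound we may assume $\Sigma=\Sigma_0$, since adding independent noise cannot lower the minimax risk. Let $y=2\sqrt{\log\{\lambda(e+t)\}}$. If $t\le y$, there is nothing to prove. Otherwise, within this proof, let $\Delta=t-y$. Put mass $p_i=Q(t/\sigma_i)$ on the vector $\Delta\Sigma\mathbf e_i/\sigma_i^2$, where $\mathbf e_i$ is the $i$-th unit vector. Its $i$-th entry is $\Delta$. Then
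\[
\Lambda=\sum_ip_i\exp\{(\Delta X_i-\Delta^2/2)/\sigma_i^2\}.
\]
Let $\tilde\Lambda$ be this sum with the $i$-th term multiplied by $1\{X_i\le t\}$. We have $\E_0(\Lambda-\tilde\Lambda)=\sum_ip_iQ(y/\sigma_i)\le Q(y)$. Since $Q(x)\le\frac12e^{-x^2/2}$ for $x\geq 0$, every term of $\tilde\Lambda$ lies in $[0,\frac12e^{-y^2/2}]$. Lemma A1 and $\E_0\tilde\Lambda\le1$ give $\Var_0\tilde\Lambda\le\frac\lambda2e^{-y^2/2}$. Thus
\[
D\le\E_0|\Lambda-1|\le2Q(y)+\sqrt{\lambda/2}\,e^{-y^2/4}\le\frac2{e+t}.
\]
By Lemma 1, $\sqrt{R(\Sigma)}\ge\frac\Delta2(1-\frac1{e+t})\ge(t-y-1)/2$. This implies the claim because $y\ge2$. \fin

From here on, $\Delta$ is as in \eqref{r} and $\varepsilon\equiv Q(u)$. Limits are taken as $k\to\infty$, and $C$ denotes an absolute constant that may change from line to line. We use the following consequences of the definitions:
\begin{equation}\label{orders}
\begin{gathered}
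u^2=\log L+O(1),\qquad \varepsilon\sim\frac4{bu},\qquad \varepsilon^2=o(1/L),\\
r=\frac{b-u}2+o(1),\qquad c=\frac{b+u}2+o(1).
\end{gathered}
\end{equation}

\head{Lemma A2} \emph{Let $\xi$ have a fixed distribution with mean zero and finite variance, and let $s\sim b$. Then $\E\Phi(v+\xi/s)=\Phi(v)+o(1/L)$, uniformly over $v\ge u/2$.}

\head{Proof} By Taylor's formula, the difference is at most $(2s^2)^{-1}\E[\xi^2\sup_{x\ge u/2-|\xi|/s}|\phi'(x)|]$ in absolute value. The expectation tends to zero by dominated convergence. \fin

\head{Proof of Theorem 2} Apply Lemma 1 with the uniform prior on $\{\Delta\mathbf e_i\}$. Since $\Delta^2+2u\Delta=L$,
\[
\Lambda=\sum_{i=1}^k\ell_i,\qquad \ell_i\equiv k^{-1}e^{\Delta X_i-\Delta^2/2}=2e^{\Delta(X_i-\Delta-u)}.
\]
It suffices to show that $D\le\varepsilon+o(1/L)$. All expectations involving $\ell_i$ are under $\theta=0$.

Let $N\sim N(0,1)$ and $\tilde\ell=2e^{\Delta(N-u)}$. A change of measure gives $k\E[\ell_1f(\ell_1)]=\E f(\tilde\ell)$ for $f\ge0$. For large $k$, the density of $\log(\tilde\ell/2)$ at $s$ satisfies
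\[
\Delta^{-1}\phi(u+s/\Delta)\le\Delta^{-1}\phi(u)e^{-us/\Delta}\le(C/L)\max\{1,e^{-s/2}\}.
\]
Fix $\eta\in(0,1)$. Integrating this bound, we obtain
\begin{equation}\label{moments}
\begin{gathered}
k\E[\ell_1^2;\ell_1\le\eta]\le C\sqrt\eta/L,\qquad k\E\min\{1,\ell_1^2\}\le C/L,\\
kP\{\ell_1>\eta\}=O(1/L),\qquad k\E[\ell_1;\ell_1>\eta]=\varepsilon+O(1/L),
\end{gathered}
\end{equation}
where the $O$ terms may depend on $\eta$.

Let $B=\sum_i\ell_i1\{\ell_i>\eta\}$ and $S=\Lambda-1-B$. Then $\E S=-\E B$. Independence, \eqref{orders}, and \eqref{moments} yield
\[
\E S^2\le C\sqrt\eta/L+o(1/L),\qquad \E\min\{1,B\}^2\le C/L+o(1/L).
\]
Put $h(x)=x^2/(2+x)$, so that $D=\E h(B+S)$. We have $0\le h''\le8$ on $[-1,\infty)$ and $0\le h'(x)\le\min\{1,x\}$ for $x\ge0$. By Taylor's formula and the Cauchy--Schwarz inequality,
\[
D\le\E h(B)+C\eta^{1/4}/L+o(1/L).
\]
Let $J=\#\{i:\ell_i>\eta\}$. Since $x-2\le h(x)\le x$ for $x\ge0$, we have $h(B)\le\sum_ih(\ell_i)+2J1\{J\ge2\}$. Moreover, $\E[J;J\ge2]\le\E J(J-1)=O(L^{-2})$. Finally, for a standard logistic variable $\xi$,
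\[
k\E h(\ell_1)=\E\frac{\tilde\ell}{2+\tilde\ell}=\E Q(u+\xi/\Delta)=\varepsilon+o(1/L),
\]
by Lemma A2. Hence $\limsup L(D-\varepsilon)\le C\eta^{1/4}$. Let $\eta\downarrow0$. \fin

The upper bound needs three more lemmas. Let $E_n$ denote the maximum of $n$ independent standard exponential variables. Put $p\equiv1-q$ and $m\equiv\log(L/2)-\gamma$, where $\gamma$ is Euler's constant.

\head{Lemma A3} \emph{Consider more than $n$ independent variables $Y_i\sim N(\theta_i,1)$ with all $\theta_i\le0$. Let $w$ be the $(n+1)$-th largest value, let $I$ index the $n$ largest, and let $G=Y_{(1)}-w$. Conditionally on $(w,I)$, the following hold.}

(i) \emph{If $w>0$, then $G$ is stochastically at most $E_n/w$.}

(ii) \emph{If $0\le w-\theta_i\le b+1$ for all $i\in I$, then $G$ is stochastically at least $\min\{1,E_n/(b+3)\}$.}

(iii) \emph{If $a\ge\max\{w,0\}$ and $y\ge0$, then $Y_{(1)}>a+y$ has probability at most $2nQ(y)$.}

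\head{Proof} Given $(w,I)$, the variables $Y_i-w$, $i\in I$, are independent, with hazard rate $(\phi/Q)(w-\theta_i+x)$ at $x\geq0$. The function $\phi/Q$ is increasing, and $z\le\phi(z)/Q(z)\le z+1$ for $z\ge0$. This proves (i) and (ii). For (iii), note that $P\{Y_i>a+y\mid Y_i>w\}\le P\{Y_i>a+y\mid Y_i>a\}\le Q(y)/Q(0)$. \fin

\head{Lemma A4} \emph{Let $n\in\{j-1,j\}$ and $|s-b|\le3$. If $\Gamma$ is $E_n/s$ or $\min\{1,E_n/s\}$, then}
\begin{gather*}
\E\Gamma=\frac{\log A-m}b+o(1/b),\qquad \E\Gamma^2=o(1),\\
L\,\E p(\Gamma)=2m+o(1),\qquad L\,\E p(\Gamma)^2=2+o(1).
\end{gather*}

\head{Proof} Since $P\{E_n>x\}\le je^{-x}$, the truncation at one is negligible. The first two claims follow from $\E E_n=\log j+\gamma+o(1)$ and $\Var E_n\le2$.

Next take $s=b$ and put $a=n/A=(2/L)(1+O(1/j))$. The variable $ne^{-E_n}$ has density $f_n(y)=(1-y/n)_+^{n-1}$, and $p(E_n/b)=a/(a+ne^{-E_n})$. By dominated convergence,
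\[
\int_0^\infty\frac{f_n(y)-1\{y\le1\}}{a+y}\,dy\to\int_0^\infty\frac{e^{-y}-1\{y\le1\}}y\,dy=-\gamma .
\]
Hence $\E p(E_n/b)=a(\log(1/a)-\gamma+o(1))$. This is the third claim for $s=b$, because $(\log L)/j\to0$. Also $\E p(E_n/b)^2=a\int_0^\infty f_n(ay)(1+y)^{-2}dy\sim a$.

For general $s$, use that $\log p$ is $b$-Lipschitz. On $\{E_n\le4\log L\}$ we get $p(E_n/s)/p(E_n/b)=1+O(b^{-1}\log L)$, and the complement has probability at most $jL^{-4}$. Both moments therefore change by $o(1/L)$. \fin

\head{Lemma A5} \emph{Let $x_0\equiv\Delta+u-b^{-1}\log A$. Then $\E(Z_{(j+1)}-x_0)_+=o(1/b)$ for $Z\sim N(0,I_k)$.}

\head{Proof} We have $x_0\sim b$ and $x_0^2=L+u^2-2\log A+o(1)$. Thus $Q(x_0)\sim\phi(u)e^{-L/2}A/b=j/k$. Let $H=-\log Q$. By the representation of R\'enyi (1953), $H(Z_{(j+1)})$ is distributed as $\sum_{i=j+1}^k\zeta_i/i$ with independent standard exponential $\zeta_i$. Its mean is $\log(k/j)+o(1)$ and its variance is at most $1/j$. Hence $\E|H(Z_{(j+1)})-H(x_0)|\to0$. The claim follows because $H'\ge x_0$ on $[x_0,\infty)$. \fin

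\head{Proof of Theorem 3} By equivariance and symmetry, assume $\theta_1=\theta^*=0$. All bounds below are uniform in $\theta$ and in the conditioning variables over the stated ranges. Write
\[
x=X_{(j+1)},\qquad G=X_{(1)}-x,\qquad V=\delta_k(X)=X_{(1)}-cq(G).
\]
We must show that $\E V^2\le r^2+o(1)$.

Since $Z_1\le X_{(1)}\le Z_{(1)}$, we have $\E V^4=O(L^2)$. An event of probability $o(L^{-2})$ thus contributes $o(1)$ to $\E V^2$. Call such an event \emph{negligible}. The event $\{Z_{(1)}>b+1\}$ is negligible, because its probability is at most $e^{-b}$. Since $x$ is a $1$-Lipschitz function of $Z$, Gaussian concentration shows that $\{|x-\E x|>b/20\}$ is also negligible.

\medskip\noindent\emph{Case 1: $\E x\ge b/4$.} Outside a negligible event, $b/5\le x\le b+1$. We condition on $x$ and use
\[
V=x-c+G+cp(G).
\]
By Lemma A3(i), $G$ is conditionally stochastically at most $E_j/x$.

(a) Suppose that $x=b-z$ with $1\le z\le4b/5$. Let $U=e^{bE_j/x}/A$. For $1/A\le y\le1$,
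\[
P\{U>y\}\le j(Ay)^{-x/b}\le\frac{2A^{z/b}}{Ly}.
\]
Since $p(E_j/x)\le\min\{1,U\}$, it follows that $\E[p(G)\mid x]\le CL^{-1}A^{z/b}\log L$. We also have $V^2\le(x-c)^2+2bG+2G^2+4Lp(G)$. Therefore
\[
\E[V^2\mid x]\le(x-c)^2+CA^{z/b}\log L.
\]
By \eqref{orders}, $x-c=r-z+o(1)$, so $r^2-(x-c)^2\ge zb/6$ for large $k$. By convexity,
\[
A^{z/b}\log L\le\Big(1+\frac{5z}{4b}A^{4/5}\Big)\log L=o(zb).
\]
Hence $\E[V^2\mid x]\le r^2$ for large $k$.

(b) Suppose that $b-1<x\le b+1$. Then $V$ is positive and increasing in $G$, so we may replace $G$ by $\Gamma=E_j/(b-1)$. Both $c$ and $x-c$ equal $b/2+O(u)$. Lemma A4 and the Cauchy--Schwarz inequality give $c\,\E[\Gamma p(\Gamma)]=o(1)$, and then
\begin{align*}
\E[V^2\mid x]&\le(x-c+\E\Gamma)^2+2c(x-c)\E p(\Gamma)+c^2\E p(\Gamma)^2+o(1)\\
&=(x-c+\E\Gamma)^2+m+\tfrac12+o(1).
\end{align*}
By the definitions of $c$ and $x_0$,
\[
x_0-c+\E\Gamma=r-\frac{m+1/2}b+o(1/b).
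\]
The square of this number is $r^2-m-\frac12+o(1)$. Thus $\E[V^2\mid x]\le r^2+Cb(x-x_0)_++o(1)$.

Since $x\le Z_{(j+1)}$, Lemma A5 completes Case 1.

\medskip\noindent\emph{Case 2: $\E x<b/4$.} Outside a negligible event, $x\le b/3$, and then $X_{(1)}\le2b/5$ by Lemma A3(iii).

Write $N=X_1\sim N(0,1)$. Among $X_2,\dots,X_k$, let $w$ be the $j$-th largest value, let $w+G_1$ be the largest, and let $I$ index the $j-1$ largest. These are independent of $N$. By Lemma A3(iii), the event $\{w\le2u,\ X_{(1)}>5u\}$ has probability at most $2jQ(3u)$ and is negligible. We may therefore work on the event $\mathcal G$ on which
\[
Z_{(1)}\le b+1,\qquad X_{(1)}\le 2b/5,\qquad\text{and}\qquad X_{(1)}\le5u\ \text{ if }\ w\le2u .
\]
Because $x\le w$,
\begin{equation}\label{gap}
G\ge\max\{G_1,N-w\}.
\end{equation}
We bound $\E[V^21_{\mathcal G}\mid w,I]$ in three ranges of $w$.

(a) If $w>2u$, then $-r\le2u-c\le V\le2b/5\le r$ on $\mathcal G$, by \eqref{orders}.

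(b) If $w<u/2$, then $V\le5u$ on $\mathcal G$, and $-V\le cq(N-u/2)+|N|$ by \eqref{gap}. Since $q(1)\le Ae^{-b}$,
\[
\E[V^21_{\mathcal G}\mid w,I]\le c^2\Phi(u/2+1)+O(b)=r^2+O(bu)-c^2Q(u/2+1).
\]
The last term is $L^{7/8+o(1)}$, so the bound is below $r^2$ for large $k$.

(c) Suppose that $u/2\le w\le2u$. Define
\[
Y(g)=(c-w-g)_+\,q(\max\{g,N-w\}),
\]
which is nonincreasing in $g$. By \eqref{gap} and $X_{(1)}\ge w+G_1\ge0$, we have $-V\le Y(G_1)$. Thus $V^2\le\max\{Y(G_1)^2,25u^2\}$ on $\mathcal G$.

If $w-\theta_i>b+1$ for some $i\in I$, then $\mathcal G$ does not occur. Otherwise Lemma A3(ii) allows us to replace $G_1$ by $\Gamma=\min\{1,E_{j-1}/(b+3)\}$, taken independent of $N$. Treating $w$ as fixed on the right side, we get
\begin{equation}\label{Y}
\E[V^21_{\mathcal G}\mid w,I]\le\E Y(\Gamma)^2+25u^2P\{Y(\Gamma)<5u\}.
\end{equation}

Let $\xi'$ be the minimum of two independent standard logistic variables, so that $\E\xi'=-1$. Let $\tau=(\log A+\xi')/b$ be independent of $(\Gamma,N)$. Then $q(g)^2=P\{\tau>g\}$, and hence
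\[
\E Y(\Gamma)^2=\E(c-w-\Gamma)^2\cdot\E\Phi(w+\tau)-\E\big[(c-w-\Gamma)^2\Phi(w+\tau);\ \tau\le\Gamma\big].
\]
Put $v=w+(\log A-1)/b\in[u/2,3u]$ and $K=\Delta+u-r$. By Lemma A4,
\[
c-w-\E\Gamma=K-v+\frac{m-1/2}b+o(1/b),\qquad K-v=\frac b2+O(u).
\]
By Lemmas A2 and A4, the product in the expression for $\E Y(\Gamma)^2$ is at most $(K-v)^2\Phi(v)+m-\frac12+o(1)$.

In the subtracted term, $(c-w-\Gamma)^2\Phi(w+\tau)\ge\frac L4(1-O(L^{-1/9}))$ on $\{\tau\ge-1\}$, and $P\{\tau<-1\}\le2e^{-b}$. Also
\[
P\{\tau\le\Gamma\}=2\E p(\Gamma)-\E p(\Gamma)^2=\frac{4m-2+o(1)}L .
\]
The subtracted term is thus at least $m-\frac12-o(1)$. We conclude that $\E Y(\Gamma)^2\le(K-v)^2\Phi(v)+o(1)$.

For large $k$, $Y(\Gamma)<5u$ implies $q(\max\{\Gamma,N-w\})<\frac12$. This event has probability at most $2\E p(\Gamma)+Q(v)$. So \eqref{Y} is at most $F(v)+o(1)$, where
\[
F(v)\equiv(K-v)^2-\kappa(v)Q(v),\qquad\kappa(v)\equiv(K-v)^2-25u^2 .
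\]

It remains to maximize $F$ over $[u/2,3u]$. Write $Q(v)=\varepsilon-\phi(u)(v-u)+W(v)$. The function $W$ is convex on $(0,\infty)$ and satisfies $W(u)=W'(u)=0$. Using $\phi(u)=4/b$ and \eqref{orders}, we have
\begin{align*}
(K-v)^2&=(K-u)^2-b(v-u)+O(u|v-u|),\\
\kappa(v)\phi(u)(v-u)&=b(v-u)+O(u|v-u|),\\
\kappa(v)\varepsilon&=(K-u)^2\varepsilon+O(|v-u|)+o(1).
\end{align*}
Since $K-u=\Delta-r$ and $\kappa(v)\ge L/5$ for large $k$,
\[
F(v)\le(\Delta-r)^2(1-\varepsilon)+Cu|v-u|-LW(v)/5+o(1).
\]
If $|v-u|\le u^{-2}$, then $u|v-u|=o(1)$. On that interval $W''(v)=v\phi(v)\ge u/b$ for large $k$. Convexity then gives $W(v)\ge|v-u|/(2bu)$ outside the interval, and there $LW(v)/5$ dominates $Cu|v-u|$. Hence $F(v)\le(\Delta-r)^2(1-\varepsilon)+o(1)$. Finally, \eqref{r} gives $\Delta-r=\frac\Delta2(1+\varepsilon/4+O(\varepsilon^2))$, so that
\[
(\Delta-r)^2(1-\varepsilon)=\frac{\Delta^2}4\Big(1-\frac\varepsilon2+O(\varepsilon^2)\Big)=r^2+o(1).
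\]
This completes Case 2. The last assertion of the theorem follows from Theorem 2. \fin

\head{Proof of Corollary 1} Write $X=\theta+Z+\omega N\mathbf 1$, where $Z\sim N(0,I_k)$ and $N\sim N(0,1)$ are independent. By equivariance, the risk of $\delta_k$ is its risk under $I_k$ plus $\omega^2$.

For the lower bound, we use the standard device of a diffuse prior on the common level. Let $\theta=\theta'+\zeta\mathbf 1$, where $\theta'$ follows the equal mixture used for Theorem 2 and $\zeta\sim N(0,s^2)$ is independent of it. Revealing $\theta'+Z$ and $\zeta+\omega N$ separately can only lower the Bayes risk. The posterior variance of $\theta^*=\max\theta'+\zeta$ is then the sum of two posterior variances. The Bayes risk is therefore at least $r^2-o(1)+\omega^2s^2/(\omega^2+s^2)$. Let $s\to\infty$. \fin

\head{Proof of Corollary 2} We use the H\'ajek--Le Cam minimax theorem (Le Cam (1979)). For weakly convergent experiments and a nonnegative lower semicontinuous loss on a compact decision space, it states that the supremum over finite parameter sets of the lower limit of the maximal risk is at least the minimax risk in the limit experiment. Apply it to $\sqrt n(T_n-\mu_0)\in[-\infty,\infty]$ with loss $(a-\max h)^2$, and use Corollary 1.

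For the proposed estimator, equivariance gives
\[
\sqrt n(T_n-\max\mu_n(h))=\delta_k\big(h+\sqrt n(\hat\mu_n-\mu_n(h))\big)-\max h.
\]
The second claim follows from the continuous mapping theorem and Corollary 1. \fin

\end{document}
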